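\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H^3}
\newcommand{\Hn}{\mathbb H^{n+1}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CL}{\mathcal C(\Lambda)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\parskip1ex

\title[Short proofs of uniqueness and non-uniqueness]{Short proofs of uniqueness and non-uniqueness for the asymptotic Plateau problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C42, 57K32}

\begin{abstract}
Huang, Lowe and Seppi proved that a minimal surface in $\mathbb H^3$ with principal curvatures in $[-1,1]$, asymptotic to a Jordan curve of finite width, is the only minimal surface asymptotic to that curve. We prove this by applying the second derivative test to one explicit function. The argument needs no existence or compactness theorem for minimal surfaces, and it works in every dimension.

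We also give short, independent proofs of their reduction of uniqueness to stable minimal disks, and of their theorem that some quasicircle spans uncountably many such disks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A surface $\Sigma\subset\HH$ \emph{spans} a Jordan curve $\Lambda\subset\Sph^2_\infty$ if its closure in $\HH\cup\Sph^2_\infty$ is $\Sigma\cup\Lambda$. The asymptotic Plateau problem, which goes back to Anderson (\cite{And82,And83}), is to find and count the minimal surfaces that span a given curve. A round circle spans only one, whereas the limit set of a quasi-Fuchsian group may span many (\cite{And83,HW15}).

Huang, Lowe and Seppi \cite{HLS23} gave criteria for uniqueness, and an example where uniqueness fails badly. Their proofs in $\HH$ rest on one construction. They adapt Soma's proof of the existence of proper least area planes (\cite{Som04}) to regions with barriers, take a second limit of these planes, and apply the lamination closure theorem of \cite{MR06}. The purpose of this paper is to prove their theorems without that construction. No result of \cite{HLS23} is assumed.

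Unless we say otherwise, a hypersurface without boundary is connected and properly embedded. Its complement then has two components, which we call its \emph{sides}.

\subsection{Reduction to stable disks}

We start with the two characterizations of uniqueness.

\begin{theorem}[{\cite[Theorem 1.1]{HLS23}}]\label{thm:disks}
A Jordan curve $\Lambda\subset\Sph^2_\infty$ spans exactly one minimal surface if and only if it spans exactly one stable minimal disk.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{HLS23}}]\label{thm:invariant}
The limit set of a quasi-Fuchsian closed surface group $\Gamma$ spans exactly one minimal surface if and only if it spans exactly one $\Gamma$-invariant stable minimal disk.
\end{theorem}

The strategy of trapping a minimal surface between two disks is due to Meeks and Yau \cite{MY82}. Coskunuzer \cite[\S4]{Cos06} considered outermost planes in $\HH$ and their invariance under $\Gamma$, taking the existence of proper least area planes from \cite{And83}. See also \cite{Spa11} for outermost barriers in Euclidean space.

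The difficulty is that compact disks converge a priori only to a lamination (\cite{Gab97}). Our remedy is to choose disks that almost maximize the \emph{volume below them}. A thin gap on the upper side of such a disk could be crossed by a neck, and the Meeks--Yau theorem would then give a disk with more volume below it. This yields properness after a single limit, and it proves both theorems at once.

\subsection{Uniqueness under a curvature bound}

A hypersurface of $\Hn$ has \emph{weakly small curvature} if its principal curvatures lie in $[-1,1]$. For $n=2$, the following is the main uniqueness theorem of \cite{HLS23} (Theorem 1.3 there). The width is defined in \S\ref{sec:hull}.

\begin{theorem}\label{thm:main}
Let $n\geq2$, and let $\Lambda\subset\Sph^n_\infty$ be a topologically embedded $(n-1)$-sphere of finite width. If a minimal hypersurface $\Sigma$ of weakly small curvature spans $\Lambda$, then no other minimal hypersurface does, and $\Sigma$ is area-minimizing.
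\end{theorem}

The proof in \cite{HLS23} uses Theorem \ref{thm:disks} to make the competitor stable, and then passes to limits of both surfaces. It is therefore confined to $n=2$. For $n>2$ that paper requires the principal curvatures to stay away from $\pm1$.

The argument closest to ours is that of Bronstein \cite{Bro23}. Under this stronger hypothesis, he applies a maximum principle at infinity to the squared distance from $\Sigma$. His differential inequality degenerates as the principal curvatures approach $\pm1$. Our observation is that exactly there, Simons' identity makes $n-\|A_\Sigma\|^2$ strictly subharmonic and almost convex. Adding a small multiple of this function to the distance restores a strict inequality. We then force a maximum to exist by a penalty term, as in \cite{Omo67}. A perturbation near the points where the principal curvatures equal $\pm1$ also appears, for another purpose, in \cite{NSS25}.

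\subsection{Uncountably many solutions}

The last result goes in the opposite direction.

\begin{theorem}[{\cite[Theorem 1.5]{HLS23}}]\label{thm:many}
Some quasicircle in $\Sph^2_\infty$ spans uncountably many distinct stable minimal disks.
\end{theorem}

We keep the idea, from \cite{HW15} and \cite{HLS23}, of choosing one barrier from each of many pairs of catenoids. The simplification is that the curve is rectifiable, so that properness follows from an elementary area bound.

\subsection{Organization of the paper}

Section \ref{sec:prelim} lists the classical facts we need. Section \ref{sec:curv} proves Theorem \ref{thm:main}, using only \S\ref{sec:hyp} and \S\ref{sec:hull}. Theorems \ref{thm:disks} and \ref{thm:invariant} are proved in \S\ref{sec:disks}, and Theorem \ref{thm:many} in \S\ref{sec:many}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Minimal hypersurfaces}\label{sec:hyp}

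Let $\Sigma\subset\Hn$ be minimal. We write $A$ for both its second fundamental form and its shape operator, and $\lambda_1,\dots,\lambda_n$ for its principal curvatures. The Laplacian on $\Sigma$ of an ambient function is the trace on $T\Sigma$ of the ambient Hessian. The tensor $\nabla A$ is totally symmetric by the Codazzi equation, and Simons' identity \cite{Sim68} reads
\begin{equation}\label{eq:simons}
\tfrac12\Delta_\Sigma\|A\|^2=\|\nabla A\|^2-(n+\|A\|^2)\|A\|^2 .
\end{equation}
If $\Sigma$ is complete and $A$ is bounded, then each $\nabla^mA$ is bounded. This is the interior Schauder estimate for the minimal surface equation, applied to local graphs of a uniform size.

\subsection{Convex hull and width}\label{sec:hull}

We use the Klein model. A topological $(n-1)$-sphere $\Lambda\subset\Sph^n_\infty$ is the common boundary of the two components $\Omega^\pm$ of its complement. Let $G^\pm\subset\Hn$ be the union of the open half-spaces whose closures meet $\Sph^n_\infty$ inside $\Omega^\pm$. These two open sets are connected and disjoint, and each accumulates at every point of $\Lambda$. The complement of $G^+\cup G^-$ in $\Hn$ is the convex hull $\CL$. The \emph{width} of $\Lambda$ (\cite{BDMS21}) is
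\[
w=\sup_{x\in\CL}\bigl(d(x,G^+)+d(x,G^-)\bigr).
\]
By comparison with totally geodesic hyperplanes, a minimal hypersurface spanning $\Lambda$ lies in $\CL$. Likewise, a compact one lies in the convex hull of its boundary.

\subsection{Compact stable disks}\label{sec:tools}

A \emph{mean convex domain} is a compact domain in $\HH$ with piecewise smooth boundary, whose faces have non-negative mean curvature for the inner normal and meet at interior angles in $(0,\pi)$.

\begin{theorem}[{Meeks--Yau \cite[Theorem 1]{MY82}}]\label{thm:MY}
Let $M$ be a mean convex domain. A smooth Jordan curve $\gamma\subset\partial M$ that is null-homotopic in $M$ bounds an embedded stable minimal disk $D\subset M$.
\end{theorem}

Our curves $\gamma$ will lie on the boundary of a ball $B$. By boundary regularity and the maximum principle, $D$ is then smooth up to $\gamma$, and it meets $\partial B$ only along $\gamma$ and transversally. So $D$ cuts $B$ into two mean convex domains.

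Now let $D_k$ be embedded stable minimal disks whose boundaries leave every compact set. Their curvatures are locally uniformly bounded (\cite{Sch83}), so a subsequence converges to a minimal lamination $L$ (\cite[Proposition B.1]{CM04}). That is, $D_k\to L$ in the local Hausdorff sense, and the closed set $L$ is a disjoint union of minimal leaves. Moreover, whenever points of the $D_k$ subconverge to a point $p$, intrinsic disks of a fixed radius about them converge smoothly to a disk in the leaf of $p$.

This gives the following local picture. Each $p\in L$ is the origin of a small coordinate cylinder
\[
Z=\{(x,z)\in\R^2\times\R:\ |x|\leq3,\ |z|\leq1\}
\]
in which $\{z=0\}$ lies in the leaf of $p$. For every $\eta>0$ there is $\delta(\eta)>0$ such that, for large $k$, each component of $D_k\cap Z$ meeting $\{|z|<\delta(\eta)\}$ is a graph over $\{|x|\leq3\}$ of $C^1$ norm less than $\eta$. We call these graphs \emph{sheets}, and their limits \emph{plaques}. The plaques are pairwise disjoint and cover $L$ near $\{z=0\}$. We set
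\[
Z^\pm_\delta=\{|x|<1,\ 0<\pm z<\delta\}.
\]

\section{Uniqueness for weakly small curvature}\label{sec:curv}

In this section $\Lambda$ has finite width $w$, and $\Sigma\subset\CL$ is a minimal hypersurface of weakly small curvature with unit normal $N$. We put
\[
h=n-\|A\|^2=\sum_i(1-\lambda_i^2)\in[0,n].
\]

\subsection{The signed distance}

We first recall the normal coordinates of Uhlenbeck and Epstein (\cite{Uhl83,Eps86}; see also \cite{Bro23}). The map $F(x,t)=\exp_x(tN)$ pulls the hyperbolic metric back to
\begin{equation}\label{eq:metric}
dt^2+\bigl|(\cosh t\,I-\sinh t\,A)\,dx\bigr|^2
\end{equation}
on $\Sigma\times\R$. The eigenvalues of $\cosh t\,I-\sinh t\,A$ lie in $[e^{-|t|},e^{|t|}]$, so \eqref{eq:metric} is a complete Riemannian metric. Hence $F$ is a covering of $\Hn$, and so a diffeomorphism. Write $F^{-1}=(\pi,r)$, and note that $|\nabla r|=1$.

\begin{lem}\label{lem:slab}
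On $\CL$ we have $|r|\leq w$, the tensors $d\pi$ and $\nabla d\pi$ are bounded, and $|d\pi(v)|\geq e^{-w}|v|$ for $v\perp\nabla r$.
\end{lem}

\begin{proof}
The open ball of radius $t$ about $F(x,\pm t)$ lies in $\{\pm r>0\}$, and for $t>w$ it is not contained in $\CL$. So $r$ takes both signs on $G^+\cup G^-$. As $r$ has no zero there, it is positive on one of these connected sets and negative on the other. A point of $\CL$ is within distance $w$ of both, which gives $|r|\leq w$.

On $\{|t|\leq w\}$ the metric \eqref{eq:metric} is uniformly equivalent to the product metric. Since $\nabla A$ is bounded, their connections differ by a bounded tensor. The claims on $\pi$ follow from this and \eqref{eq:metric}.
\end{proof}

Put $\tau=\tanh r$. By \eqref{eq:metric}, $\nabla r$ is in the kernel of $\Hess r$, and the other eigenvalues are $\kappa_i=(\tau-\lambda_i)/(1-\tau\lambda_i)\in[-1,1]$. Since $\sum\lambda_i=0$,
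\begin{equation}\label{eq:lap}
\Delta r=\sum_i(\kappa_i+\lambda_i)=\tau\sum_i\frac{1-\lambda_i^2}{1-\tau\lambda_i}.
\end{equation}
Let $\Sigma'$ be any minimal hypersurface, with unit normal $\nu$, gradient $\nabla'$ and Laplacian $\Delta'$. Then $\Delta'r=\Delta r-\Hess r(\nu,\nu)$, and the part of $\nu$ orthogonal to $\nabla r$ has length $|\nabla'r|$. Therefore
\begin{equation}\label{eq:key}
\Delta'r\ \geq\ \tfrac12\tanh(r)\,h\circ\pi-|\nabla'r|^2\qquad\text{wherever }r\geq0.
\end{equation}

\subsection{Where the principal curvatures approach $\pm1$}

Inequality \eqref{eq:key} is weak where $h$ is small. The next lemma compensates for this.

\begin{lem}\label{lem:h}
Along any sequence of points of $\Sigma$ on which $h\to0$,
\[
dh\to0,\qquad \Hess_\Sigma h\geq-o(1),\qquad \Delta_\Sigma h\to4n^2 .
\]
\end{lem}

\begin{proof}
The tensor $P=I-A^2$ is non-negative, has trace $h$, and has bounded derivatives. Take a unit speed geodesic of $\Sigma$ starting at a point of the sequence, and a parallel unit field $e$ along it. The function $f=\langle Pe,e\rangle$ is non-negative. For $s>0$, Taylor's formula gives, with a uniform constant $C$,
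\[
0\leq f(\pm s)\leq f(0)\pm sf'(0)+Cs^2,\qquad
0\leq f(s)+f(-s)\leq2f(0)+s^2f''(0)+Cs^3 .
\]
As $f(0)\leq h\to0$ and $s$ is arbitrary, we get $f'(0)\to0$ and $f''(0)\geq-o(1)$, uniformly in all choices. Thus $\nabla P\to0$. Taking traces, $dh\to0$ and $\Hess_\Sigma h\geq-o(1)$.

In an orthonormal eigenbasis of $A$ we have $\nabla_kP_{ij}=-(\lambda_i+\lambda_j)\nabla_kA_{ij}$. Every $|\lambda_i|$ tends to $1$, and among any three numbers $\lambda_i,\lambda_j,\lambda_k$ two have the same sign. Since $\nabla A$ is totally symmetric, it follows that $\nabla A\to0$. Now \eqref{eq:simons} gives $\Delta_\Sigma h\to4n^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Uniqueness]
Let $\Sigma'$ be a minimal hypersurface spanning $\Lambda$, so that $\Sigma'\subset\CL$. It suffices to show that $r=0$ on $\Sigma'$, for then $\Sigma'$ is open and closed in $\Sigma$. Suppose not. Reversing $N$ if necessary, we have $r(o)>0$ for some $o\in\Sigma'$.

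The function $\rho=\log\cosh d(o,\cdot)$ is non-negative and proper, and it has bounded gradient and Hessian. Since $r$ and $h\circ\pi$ are bounded on $\Sigma'$, the function
\[
u=r+\eps\,h\circ\pi-\eps^2\rho
\]
attains its maximum on $\Sigma'$ at some point $y_\eps$. We evaluate everything at $y_\eps$ or $\pi(y_\eps)$, and let $\eps\to0^+$.

From $u(y_\eps)\geq u(o)$ we get $r\geq r(o)-n\eps$. By Lemma \ref{lem:slab}, $h\circ\pi$ has bounded gradient and Hessian on $\CL$. So $\nabla'u=0$ gives $|\nabla'r|=O(\eps)$. Then $\Delta'u\leq0$ and \eqref{eq:key} give
\begin{equation}\label{eq:max}
c\,h+\eps\,\Delta'(h\circ\pi)\leq O(\eps^2),
\end{equation}
with $c>0$ independent of $\eps$. Since $\Delta'(h\circ\pi)$ is bounded, \eqref{eq:max} shows that $h\to0$. Since $h\geq0$, it also shows that $\Delta'(h\circ\pi)\leq O(\eps)$.

On the other hand, let $J$ be the restriction of $d\pi$ to $T_{y_\eps}\Sigma'$. Because $\nabla'r\to0$, Lemma \ref{lem:slab} places the singular values of $J$ in a fixed interval $[a,b]$ with $a>0$. By the chain rule and Lemma \ref{lem:h},
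\[
\Delta'(h\circ\pi)=\tr\bigl(J^*(\Hess_\Sigma h)J\bigr)+O(|dh|)\ \geq\ a^2\Delta_\Sigma h-o(1)=4n^2a^2-o(1).
\]
This is a contradiction.
\end{proof}

The argument shows that every properly immersed minimal hypersurface in $\CL$, connected or not, lies in $\Sigma$.

\begin{proof}[Minimization of area]
This is the usual calibration argument. Let $K\subset\Sigma$ be a compact domain, and let $S$ be a compact rectifiable hypersurface with the same boundary. Modulo $2$, the cycle $K+S$ bounds a bounded set $O$ of finite perimeter. Let $E=\{r<0\}$, let $E'$ be the symmetric difference of $E$ and $O$, and let $B$ be a large ball.

Where they are non-zero, both $\chi_{E'}-\chi_E$ and $\Delta r$ have the sign of $r$, the latter by \eqref{eq:lap}. The unit field $\nabla r$ is the outer normal of $E$, and the boundary of $E'$ is $(\Sigma\setminus K)+S$ modulo $2$. Writing $|\cdot|$ for area, the divergence theorem gives
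\[
0\leq\int(\chi_{E'}-\chi_E)\,\Delta r\leq\operatorname{Per}(E';B)-|\Sigma\cap B|\leq|S|-|K|.\qedhere
\]
\end{proof}

\section{Outermost minimal disks}\label{sec:disks}

From now on $\Lambda\subset\Sph^2_\infty$ is an arbitrary Jordan curve.

\subsection{Limits of compact disks}\label{sec:limits}

Fix points $\xi^\pm\in\Omega^\pm$. Let $\Lambda_k\subset\Sph^2_\infty$ be smooth Jordan curves that separate $\xi^+$ from $\xi^-$ and accumulate only on $\Lambda$. In the Klein model, let $B_k$ be the closed ball about the origin of Euclidean radius $s_k<1$, where $s_k\to1$. The curve $\gamma_k=s_k\Lambda_k$ bounds a closed disk $E_k\subset\partial B_k$ containing $s_k\xi^+$.

Let $D_k$ be an embedded stable minimal disk bounded by $\gamma_k$. Then $B_k\setminus D_k$ has an \emph{upper} component $W_k$, which contains the interior of $E_k$, and a \emph{lower} component $V_k$, which contains $\partial B_k\setminus E_k$.

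Pass to a subsequence with $D_k\to L$. Since $D_k$ lies in the convex hull of $\gamma_k$, we have $L\subset\CL$, and the $D_k$ accumulate in the closed ball only on $L\cup\Lambda$. Let $W$ be the component of $\HH\setminus L$ containing $G^+$. A compact connected subset of $W$ can be joined to $\xi^+$ by a path that ends radially and misses $L\cup\Lambda$. Hence
\begin{equation}\label{eq:kernel}
\text{each compact subset of $W$ lies in $W_k$ for all large $k$.}
\end{equation}
In the same way, each point of $G^-$ lies in $V_k$ for large $k$. Thus $W\cap G^-=\emptyset$.

We call $W$ \emph{regular} if, at every $p\in\partial W$, there is $\delta>0$ such that each of $Z_\delta^+$ and $Z_\delta^-$ is either contained in $W$ or disjoint from $W$.

\begin{lem}\label{lem:regular}
If $W$ is regular, each component $Y$ of $\HH\setminus W$ is the closure of one side of a properly embedded stable minimal disk $\partial Y$. If $Y$ accumulates at every point of $\Lambda$, for instance if $Y\supset G^-$, then $\partial Y$ spans $\Lambda$.
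\end{lem}

\begin{proof}
By regularity, $\partial W$ coincides with $\{z=0\}$ near each of its points. So it is a locally finite disjoint union of properly embedded minimal surfaces. The connected set $W$ lies on one side of each such surface $\Sigma$, and the closures of the opposite sides are the components of $\HH\setminus W$.

Let $N$ be the normal of $\Sigma$ pointing into $W$, and let $Q\subset\Sigma$ be a compact domain. Choose a small $\delta$ such that $\exp_x(tN)\in W$ for $x\in Q$ and $0<t\leq\delta$. Define
\[
v_k(x)=\max\{t\in[-\delta,\delta]:\ \exp_x(tN)\in D_k\},\qquad x\in Q.
\]
By the convergence of sheets and \eqref{eq:kernel}, $v_k$ is defined for large $k$ and tends to $0$ uniformly. Near each point of the graph of $v_k$, the disk $D_k$ is therefore a single smooth normal graph, close to $\Sigma$. Being maximal and upper semicontinuous, $v_k$ agrees locally with that graph. So $Q$ is a smooth limit of graphs over $Q$ contained in the $D_k$. In particular, $\Sigma$ is stable.

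Let $\sigma\subset\Sigma$ be a simple closed curve in the interior of a closed ball $B$. Take $Q$ with $\Sigma\cap B$ in its interior. The lift of $\sigma$ to the graph of $v_k$ bounds a subdisk of $D_k$. For large $k$ this subdisk lies in $B$ by the convex hull property, so it misses the graph over $\partial Q$. It is thus contained in the graph over $Q$, and it projects to a disk in $\Sigma$ bounded by $\sigma$. Hence $\Sigma$ is simply connected. Being non-compact, it is a disk.

Finally, $\partial Y\subset\CL$. If $Y$ accumulates at $\xi\in\Lambda$, then every half-space neighborhood of $\xi$ meets both $Y$ and $G^+\subset W$, and so it meets $\partial Y$.
\end{proof}

\subsection{Maximizing the lower volume}

The following proposition is the key to Theorems \ref{thm:disks} and \ref{thm:invariant}.

\begin{pro}\label{pro:outer}
The disks $D_k$ can be chosen so that $W$ is regular and is disjoint from every minimal surface $U\subset\CL$.
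\end{pro}

\begin{proof}
Let the $\Lambda_k$ bound smooth closed disks exhausting $\Omega^+$, and take $s_k$ so close to $1$ that $E_k\subset G^+$. By Theorem \ref{thm:MY}, $\gamma_k$ bounds embedded stable minimal disks. Among them, choose $D_k$ with $\vol(V_k)$ within $1/k$ of the supremum. This choice has the following consequence.

\begin{itemize}
\item[$(*)$] Let $\beta\subset W$ be a closed ball. For large $k$, there is no connected, relatively open set $X\subset B_k$ containing $V_k\cup\beta$ such that $B_k\setminus X$ is a mean convex domain containing $E_k$.
\end{itemize}

Indeed, $\gamma_k$ bounds $E_k$, so Theorem \ref{thm:MY} would give a disk in $B_k\setminus X$. Its lower component would contain the connected set $X$. But $\vol(X)\geq\vol(V_k)+\vol(\beta)$ by \eqref{eq:kernel}, and $\vol(\beta)>1/k$ for large $k$.

\emph{Step 1: $W$ misses $U$.} Let $O$ be the side of $U$ that does not contain $G^+$. If $U$ meets $W$, there is a closed ball $\beta\subset O\cap W$. Fix a large $k$. Moving $U$ and $O$ by a small generic isometry, we make $U$ transverse to $D_k$, while keeping $\beta\subset O$ and $\overline O\cap E_k=\emptyset$.

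Put $X=V_k\cup(O\cap B_k)$. Since $O$ is connected and unbounded, each component of $O\cap B_k$ meets $\partial B_k\setminus E_k\subset V_k$. So $X$ is connected. Its complement $\overline{W_k}\setminus O$ is mean convex and contains $E_k$, contrary to $(*)$.

\emph{Step 2: $W$ is regular.} Suppose that regularity fails at $p$. After reversing $z$ if necessary, $Z^+_\delta$ meets both $W$ and $L$ for every $\delta>0$.

We first construct a neck. Let
\[
\phi=4+Kz^2-|x|^2 .
\]
Along the circle $\{|x|=2,\ z=0\}$, the plane $\ker d\phi$ is independent of $K$ and contains $\partial_z$, and $\Hess\phi=2K\,dz^2-\Hess|x|^2$. Fix $K$ so large that $\Hess\phi$ has positive trace on these planes. Then fix $\eta>0$ so small that the boundary of $\{\phi\leq0\}$ is mean convex in $\{|z|\leq\eta\}$, and $K\eta^2<1$. The last condition ensures that graphs of $C^1$ norm less than $\eta$ meet $\{\phi=0\}$ transversally, and that $|x|<3$ on $\{\phi\geq0,\ |z|\leq\eta\}$.

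By assumption, there is a plaque $\Pi\subset\{0<z<\delta(\eta)\}$. There is also a closed ball $\beta\subset W\cap\{|x|<1\}$ lying strictly between $\{z=0\}$ and $\Pi$. For large $k$ we have $\beta\subset W_k$, and $D_k$ has sheets below and above $\beta$, close to these two plaques. Every component of $D_k\cap Z$ between them is a sheet of $C^1$ norm less than $\eta$.

Let $S\subset Z$ be the closed slab between the nearest sheet below $\beta$ and the nearest sheet above it. Its interior lies in $W_k$, so the opposite sides of these two sheets lie in $V_k$. Hence
\[
X=V_k\cup\bigl(S\cap\{\phi>0\}\bigr)
\]
is relatively open and connected, and it contains $\beta$. Its complement is $\overline{W_k}$ with a hole drilled through the slab. Near the new face, this complement is the transverse intersection of $\overline{W_k}$ and $\{\phi\leq0\}$. It is therefore a mean convex domain containing $E_k$, again contrary to $(*)$.
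\end{proof}

\subsection{Proofs of Theorems \ref{thm:disks} and \ref{thm:invariant}}

Let $W^+$ be the set given by Proposition \ref{pro:outer}. Let $W^-$ be the set obtained by exchanging the roles of $\Omega^+$ and $\Omega^-$.

\begin{proof}[Proof of Theorem \ref{thm:disks}]
By Lemma \ref{lem:regular}, the component of $\HH\setminus W^+$ containing $G^-$ is bounded by a stable minimal disk $\Sigma$ spanning $\Lambda$. This disk separates $G^-$ from $G^+$. Its existence proves the ``only if'' part.

Suppose now that $\Sigma$ is the only stable minimal disk spanning $\Lambda$, and let $U$ be a minimal surface spanning $\Lambda$. By Proposition \ref{pro:outer}, $U$ lies in a component of $\HH\setminus W^+$. By Lemma \ref{lem:regular}, the boundary of that component is $\Sigma$. So $U$ lies in the closed side of $\Sigma$ containing $G^-$. Using $W^-$, it also lies in the closed side containing $G^+$. Hence $U=\Sigma$.
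\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariant}]
The group $\Gamma$ acts freely, preserves $G^+$ and $G^-$, and has compact convex core $\CL/\Gamma$. Let $\mathcal U$ be the closure of the union of all minimal surfaces contained in $\CL$. Since $W^+\cap\mathcal U=\emptyset$ and $\partial W^+\subset\mathcal U$, the set $W^+$ is the component of $\HH\setminus\mathcal U$ containing $G^+$. So it is $\Gamma$-invariant.

Suppose that some component $Y$ of $\HH\setminus W^+$ misses $G^-$, and let $\Gamma_Y$ be its stabilizer. Then $Y\subset\CL$, so $Y/\Gamma_Y$ is compact. The closed surface $\partial Y/\Gamma_Y$ is thus null-homologous modulo $2$ in $\HH/\Gamma_Y$. But its inclusion is a homotopy equivalence, because $\partial Y$ and $\HH$ are contractible. This is impossible.

Therefore $\partial W^+$ is a single $\Gamma$-invariant stable minimal disk spanning $\Lambda$, and so is $\partial W^-$. This proves the ``only if'' part. If there is only one such disk $\Sigma$, then $W^+$ and $W^-$ are its two sides. Every minimal surface spanning $\Lambda$ misses both, and so equals $\Sigma$.
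\end{proof}

\section{A quasicircle with uncountably many disks}\label{sec:many}

\subsection{The catenoids and the curve}

There is a properly embedded minimal annulus of revolution in $\HH$ asymptotic to two disjoint circles (\cite{Gom87}). In the closed ball, let $\ell$ be the closure of its axis, and let $T$ be the closure of the side containing the axis. Then $T$ is a tubular neighborhood of $\ell$, and it meets $\Sph^2_\infty$ in two round disks.

In the upper half-space model, normalize so that $\ell$ has real endpoints and $T$ lies in the open half-ball of radius $1/2$ about $0$. The two disks are then centered on $\R$. The translates $T_m=T+m$, for $m\in\Z$, are disjoint and have axes $\ell_m=\ell+m$.

The tube $T_0$ meets $\R$ in two intervals $a<a'$, and $T_1$ meets it in two intervals $b<b'$. Choose points with
\[
-\tfrac12<p_1<a<p_2<p_3<a'<p_4<b<p_5<p_6<b'.
\]
Join the points
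\[
p_1,\ p_2,\ p_5,\ p_4,\ p_3,\ p_6,\ p_1+2
\]
in this order by semicircles in $\mathbb C$, alternately above and below $\R$, starting above. Repeat this arc with period $2$, smooth the junctions periodically, and add the point $\infty$. No two semicircles on the same side of $\R$ have interlacing endpoints. So we obtain a Jordan curve $\Lambda$, disjoint from all the $T_m$.

By smoothness and periodicity, the length of any bounded subarc of $\Lambda$ is at most a constant times the distance between its endpoints. Hence $\Lambda$ is a quasicircle by Ahlfors' three-point criterion (\cite[Chapter IV]{Ahl66}). Its spherical length is finite, because the $j$-th period has spherical length $O(j^{-2})$.

Remove finitely many of the $T_m$, or of the $\ell_m$, from the closed ball. The fundamental group of what remains is free, with one generator $g_m$ for each removed index. The class of a loop is read from its crossings of the vertical half-disks under the removed axes. The $j$-th period of $\Lambda$ crosses half-disks at the translates of $p_2,p_5,p_3,p_6$, and so contributes
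\begin{equation}\label{eq:word}
g_{2j}^{-1}\,g_{2j+1}\,g_{2j}\,g_{2j+1}^{-1},
\end{equation}
where $g_m=1$ if the index $m$ is not removed.

\subsection{Disks avoiding prescribed axes}

\begin{lem}\label{lem:avoid}
For every $\iota:\Z\to\{0,1\}$, there is a stable minimal disk $\Sigma_\iota$ that spans $\Lambda$, separates $G^+$ from $G^-$, and misses $\ell_{2j+\iota(j)}$ for all $j$.
\end{lem}

\begin{proof}
Let $\Lambda_k$ be the subarc of $\Lambda$ from $p_1-2k$ to $p_6+2k$, closed up by a semicircle below $\R$ and smoothed. For large $k$ these curves are as in \S\ref{sec:limits}, with $\xi^\pm=\pm2i$. Their spherical lengths are bounded by a constant $C$.

By \eqref{eq:word}, $\Lambda_k$ is null-homotopic in the complement of the tubes $T_{2j+\iota(j)}$ with $|j|\leq k$. Return to the Klein model and multiply such a homotopy by $s_k$. For generic $s_k$ close to $1$, the result still misses these tubes, and $\partial B_k$ is transverse to their boundaries. Apply Theorem \ref{thm:MY} to $B_k$ minus the interiors of these tubes. We obtain disks $D_k$ whose limit $L$ misses all the chosen axes. By Lemma \ref{lem:regular}, it remains to check that $W$ is regular.

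For this we use the monotonicity argument of \cite{And82}. Let $d$ be the distance from the origin, and let $R_k$ be the hyperbolic radius of $B_k$. For $0<t<R_k$, consider the Lipschitz vector field
\[
\min\Bigl\{\sinh d,\ \frac{\sinh^2t}{\sinh d}\Bigr\}\,\nabla d .
\]
Its divergence along $D_k$ equals $2\cosh d$ where $d<t$, and is non-negative where $d>t$. Since $\gamma_k$ has length at most $C\sinh R_k$, the divergence theorem gives
\[
2\operatorname{Area}\bigl(D_k\cap\{d<t\}\bigr)\leq C\sinh^2t .
\]
So each cylinder $Z$ contains a bounded number of sheets, and hence finitely many plaques. For small $\delta$ the connected sets $Z_\delta^\pm$ therefore miss $L$, and $W$ is regular.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
We show that $\iota\mapsto\Sigma_\iota$ is injective. Otherwise some $\Sigma=\Sigma_\iota$ misses both $\ell_{2j}$ and $\ell_{2j+1}$ for some $j$.

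Take an arc $\alpha$ through $\HH$ from $\xi^-$ to $\xi^+$, transverse to $\Sigma$. It meets $\Sigma$ an odd number of times. Let $\mathcal N$ be a neighborhood of $\Lambda$ in the closed ball that misses $\alpha\cup\ell_{2j}\cup\ell_{2j+1}$. Take a large compact subdisk of $\Sigma$ containing $\alpha\cap\Sigma$. Its boundary $\sigma$ is as close to $\Lambda$ as we wish. As $\Lambda$ is a neighborhood retract, $\sigma$ is homotopic in $\mathcal N$ to a power $\Lambda^m$. Moreover $m\neq0$, because $\sigma$ links $\alpha$ modulo $2$.

Thus $\Lambda^m$ is null-homotopic in the complement of $\ell_{2j}\cup\ell_{2j+1}$. But there $\Lambda$ represents the non-trivial element \eqref{eq:word} of a free group, which has infinite order. This is a contradiction.
\end{proof}

\end{document}
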